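# Sharp rank bounds on the entanglement cost of discriminating quantum states

Claude

*Autonomous unpublished manuscript*

## Abstract

Shared entanglement lets two distant parties read information that is hidden from their local measurements. This paper determines how much is needed, in the worst case, to discriminate a state of rank $r$ from an arbitrary state. For measurements with positive partial transpose (PPT), the entanglement cost of optimal discrimination is exactly $\log\lceil(1+\sqrt{1+8r})/2\rceil$ ebits. This asymptotically halves the bound of Zhu, Zhu, Liu and Wang, and a bound of $\frac12\log r+O(1)$ extends to any number of states. For separable measurements assisted by $\log k$ ebits, the worst-case loss against the Helstrom bound is $\Theta(\min\{1,r/k^2\})$. For local operations with one-way classical communication it is $\Theta(\min\{1,r^2/k^2\})$. With two-way communication, a fraction $\min\{1,k/\sqrt r\}$ of the optimal bias can always be recovered up to a factor $O(\log\log r)$, and no larger fraction is possible in general. None of the bounds depends on the local dimensions.

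## 1 Introduction

Two orthogonal bipartite states can be almost indistinguishable by local operations and classical communication (LOCC). This effect is known as quantum data hiding [2]. Because LOCC is hard to describe, it is usually studied together with its one-way version and with the separable (SEP) and PPT relaxations:

$$\text{1-LOCC}\subseteq \mathrm{LOCC}\subseteq\mathrm{SEP}\subseteq\mathrm{PPT}.$$

Teleportation removes all these restrictions, at a price that grows with the local dimension. The dimension may, however, be far larger than the rank of the state one wants to recognize. We therefore ask:

> *How much entanglement is needed to tell a state of rank $r$ from any other state?*

Yu, Duan and Ying [3] showed that one ebit lets PPT measurements distinguish a pure state from its orthogonal complement. They also showed that separable measurements can do this perfectly only with a resource whose Schmidt number is at least the Schmidt rank of the state. Zhu, Zhu, Liu and Wang [1] defined the entanglement cost of optimal discrimination. They bounded its PPT version by $\log\max\{2r-1,r+1\}$ and gave a hierarchy of semidefinite programs (SDPs) that computes it. Their framework was later extended to channels [4].

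Without entanglement, the work of [5, 6] was recently sharpened by Li [7], who determined the largest data hiding ratio in every dimension. Approximate tests of a pure state with little quantum communication were given in [8], using shared copies of the state, and in [9], for maximally entangled states.

In this paper, we first find the exact worst-case PPT cost for every rank and dimension (Theorem 4), and extend its square-root growth to any number of states (Theorem 5). Second, we prove matching upper and lower bounds for separable and one-way LOCC measurements (Theorem 6). Upper bounds on the PPT cost say nothing about these classes, so new constructions are needed. Third, we give a two-way LOCC protocol that nearly attains the PPT limit on the recoverable bias (Theorem 8). The table lists the worst-case costs.

| Measurements | Goal | Ebits |
|---|---|---|
| PPT | optimal success probability | $\log\lceil(1+\sqrt{1+8r})/2\rceil$ |
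| SEP | within a small $\epsilon$ of optimal | $\frac12\log r+\frac12\log\frac1\epsilon\pm O(1)$ |
| 1-LOCC | within a small $\epsilon$ of optimal | $\log r+\frac12\log\frac1\epsilon\pm O(1)$ |

## 2 Preliminaries

**Notations.** Alice and Bob hold finite-dimensional systems $A$ and $B$. We write $X^\Gamma$ for the transpose on all of Bob's systems and $\|\cdot\|_p$ for the Schatten norms. Logarithms are to base two. The maximally entangled state of Schmidt rank $k$ on $A'B'$ is $\Phi_k$, and $\Phi_k^\perp=I-\Phi_k$. An operator is separable if it is a sum of products of positive semidefinite operators. We use two known facts.

- The operators $\Phi_k^\perp$ and $\Phi_k+\Phi_k^\perp/(k+1)$ are separable [10].
- If $X$ is Hermitian and $\|X\|_2\le1$, then $I+X$ is separable [11].

**Quantum state discrimination.** For an ensemble $\Omega=\{(p_j,\rho_j)\}_{j\geq0}$ with all $p_j>0$, let $P_{\rm suc}(\Omega)$ be the maximum of $\sum_jp_j\operatorname{Tr}\rho_jM_j$ over positive operator-valued measures (POVMs). Let $\mathsf C$ be one of the four classes above. LOCC protocols have finitely many rounds. A 1-LOCC protocol has one classical message, sent in either direction.

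**Definition 1.** A POVM $\{W_j\}$ on $AB$ is *$(\mathsf C,k)$-implementable* if $W_j=\langle\Phi_k|E_j|\Phi_k\rangle$ for some POVM $\{E_j\}\in\mathsf C$ on $AA':BB'$.

This property is monotone in $k$, since one-way LOCC converts $\Phi_k$ into $\Phi_{k'}$ for $k'\le k$. Following [1], let $P^{\mathsf C}_{\rm suc,e}(\Omega;k)$ be the supremum of the success probability over these POVMs. The entanglement cost is

$$E_C^{\mathsf C}(\Omega)=\min\{\log k:\ P^{\mathsf C}_{\rm suc,e}(\Omega;k)=P_{\rm suc}(\Omega)\}.$$

**Definition 2.** The *rank* of $\Omega$ is $\min_i\operatorname{rank}\sum_{j\ne i}\rho_j$. We label the states so that $i=0$ attains the minimum.

For two states this is the smaller of the two ranks. In that case put $Z=p_1\rho_1-p_0\rho_0$. A binary POVM with *observable* $X=W_1-W_0$ succeeds with probability $\frac12(1+\operatorname{Tr}XZ)$, and $\operatorname{Tr}XZ$ is its *bias*. The optimal Helstrom observable is $2P-I$, where $P$ projects onto the positive eigenspace of $Z$. Since $Z\le p_1\rho_1$, we have $\operatorname{rank}P\le\operatorname{rank}\rho_1$. This fact extends to more states.

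**Lemma 1.** An ensemble of rank at most $r$ has an optimal POVM with $\operatorname{rank}\sum_{j\ge1}M_j\le r$.

*Proof.* Restrict to the support of $\sum_jp_j\rho_j$, and assign its complement to outcome $0$. The optimality conditions [12] give an operator $Y$ with $Y\ge p_j\rho_j$ and $(Y-p_j\rho_j)M_j=0$ for all $j$. The first condition makes $Y$ invertible. By the second, every $M_j$ with $j\ge1$ has its range in $Y^{-1}\operatorname{supp}\sum_{i\ge1}\rho_i$. ∎

## 3 PPT implementation of a POVM

As in [1], consider $E=W\otimes\Phi_k+Q\otimes\Phi_k^\perp$. In terms of the symmetric and antisymmetric projectors on $A'B'$,

$$kE^\Gamma=[W^\Gamma+(k-1)Q^\Gamma]\otimes\Pi_{\rm sym}+[(k+1)Q^\Gamma-W^\Gamma]\otimes\Pi_{\rm asym}.\tag{1}$$

### 3.1 Binary POVMs

The sufficient condition behind [1, Theorem 7] is also necessary.

**Proposition 2.** A binary POVM with observable $X$ is $(\mathrm{PPT},k)$-implementable if and only if $\|X^\Gamma\|_\infty\le k$.

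*Proof.* For sufficiency take $Q=I/2$, as in [1]. The brackets in (1) become $(kI\pm X^\Gamma)/2\ge0$.

Conversely, let $\{E_0,E_1\}$ be a PPT implementation and put $Y=E_1-E_0$. Then $\|Y^\Gamma\|_\infty\le1$ and $X^\Gamma=\operatorname{Tr}_{A'B'}[Y^\Gamma(I\otimes\Phi_k^\Gamma)]$. Hence $\|X^\Gamma\|_\infty\le\|\Phi_k^\Gamma\|_1=k$. ∎

### 3.2 POVMs with many outcomes

With many outcomes, the operators $Q$ must be adapted to the individual effects.

**Proposition 3.** Let $\{M_j\}$ be a POVM such that $M=\sum_{j\ge1}M_j$ has trace at most $r$. Then it is $(\mathrm{PPT},k)$-implementable for every $k\ge4\sqrt r+2$.

*Proof.* Let $|1\rangle,|2\rangle,\dots$ be an eigenbasis of $\operatorname{Tr}_BM$ with nonincreasing eigenvalues $\mu_a$, so that $\mu_a\le r/a$. In $L^2[0,\infty)$ set

$$f_a=r^{-1/4}\mathbf 1_{[0,a]},\qquad g_a=a\,r^{-3/4}\mathbf 1_{[0,r/a]}.$$

Then $\|f_a\|^2=\|g_a\|^2=a/\sqrt r$, and $\varphi_{aa'}:=\langle f_a,g_{a'}\rangle=\min\{1,aa'/r\}$. Let $C$ be the positive semidefinite matrix with entries $\frac12(\langle f_a,f_{a'}\rangle+\langle g_a,g_{a'}\rangle)$. For $N=\sum|a\rangle\langle a'|\otimes N_{aa'}$ define

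$$\mathcal S(N)=(C\circ\operatorname{Tr}_BN)\otimes I+\sum_{aa'\le r}\sqrt{a/a'}\;|a\rangle\langle a|\otimes N_{a'a'},$$

where $\circ$ is the entrywise product. The map $\mathcal S$ is linear and positive. We claim that

$$\pm N^\Gamma\le\mathcal S(N)^\Gamma\qquad\text{for all }N\ge0.\tag{2}$$

It suffices to take $N=|\psi\rangle\langle\psi|$. For any vector $\xi$,

$$\langle\xi|N^\Gamma|\xi\rangle=\sum_{a,a'}z_{aa'},\qquad z_{aa'}=\sum_{b,b'}\bar\xi_{ab'}\psi_{ab}\bar\psi_{a'b'}\xi_{a'b}.$$

Split this sum with the weights $\varphi$ and $1-\varphi$. Since $|\langle u,v\rangle|\le\frac12(\|u\|^2+\|v\|^2)$,

$$\Big|\sum\varphi_{aa'}z_{aa'}\Big|=\Big|\sum_{b,b'}\Big\langle\sum_a\xi_{ab'}\bar\psi_{ab}f_a,\sum_{a'}\xi_{a'b}\bar\psi_{a'b'}g_{a'}\Big\rangle\Big|\le\langle\xi|(C\circ\operatorname{Tr}_BN)\otimes I|\xi\rangle.$$

For the other part put $y_{aa'}=\sum_b\xi_{ab}\psi_{a'b}$, so that $z_{aa'}=\bar y_{aa'}y_{a'a}$. The arithmetic–geometric mean inequality gives

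$$\Big|\sum(1-\varphi_{aa'})z_{aa'}\Big|\le\sum_{aa'\le r}|y_{aa'}||y_{a'a}|\le\sum_{aa'\le r}\sqrt{a/a'}\,|y_{aa'}|^2.$$

As $|y_{aa'}|^2=\langle\xi|(|a\rangle\langle a|\otimes N_{a'a'}^T)|\xi\rangle$, this proves (2).

The operator $\mathcal S(M)$ is block diagonal in $a$. Its block $a$ has norm at most

$$a\mu_a/\sqrt r+\sqrt a\sum_{a'\le r/a}a'^{-1/2}\le3\sqrt r.$$

Thus both $\mathcal S(M)$ and $\mathcal S(M)^\Gamma$ are at most $3\sqrt r\,I$.

Put $Q_j=\mathcal S(M_j)/(k-1)$ for $j\ge1$ and $Q_0=I-\mathcal S(M)/(k-1)$. These operators form a POVM. By (2), $\pm M_j^\Gamma\le(k-1)Q_j^\Gamma$ for $j\ge1$. The same holds for $j=0$, because

$$\|M_0^\Gamma\|_\infty\le1+\|M\|_2\le1+\sqrt r\le k-1-3\sqrt r.$$

By (1), $\{M_j\otimes\Phi_k+Q_j\otimes\Phi_k^\perp\}$ is a PPT POVM. ∎

## 4 Entanglement cost of PPT discrimination

By Proposition 2, a single SDP replaces the hierarchy of [1]. For two states, the least sufficient Schmidt rank is the least positive integer that is at least

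$$\min\{\|X^\Gamma\|_\infty:\ -I\le X\le I,\ \operatorname{Tr}XZ=\|Z\|_1\}.$$

To state its worst case, let $\kappa(r)=\lceil(1+\sqrt{1+8r})/2\rceil$. This is the least $k$ with $\binom k2\ge r$.

**Theorem 4.** Let $d=\min\{\dim A,\dim B\}\ge2$. Over all two-state ensembles on $AB$ of rank at most $r$,

$$\max_\Omega E_C^{\rm PPT}(\Omega)=\log\min\{d,\kappa(r)\}.$$

The maximum is attained by orthogonal states with equal priors.

*Proof.* Teleportation gives the upper bound $\log d$. For the other upper bound, let $P$ be the Helstrom projector and write $\kappa=\kappa(r)$. Let $\phi$ be a pure state with Schmidt coefficients $x_i\geq0$, where $\sum x_i^2=1$. Apart from zeros, the eigenvalues of $\phi^\Gamma$ are $x_i^2$ and $\pm x_ix_j$ for $i<j$.

Stanley [13] proved that the adjacency matrix of a graph $G$ with at most $r$ edges has spectral radius $\lambda(G)\le(\sqrt{1+8r}-1)/2$. For every such graph,

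$$\sum_{\{i,j\}\in E(G)}x_ix_j\le\frac{\lambda(G)}2\le\frac{\kappa-1}2.$$

So any $r$ or fewer eigenvalues of $\phi^\Gamma$ have a sum between $-(\kappa-1)/2$ and $1+(\kappa-1)/2$. Since $\operatorname{rank}P\le r$, Ky Fan's principle places $\operatorname{Tr}P\phi^\Gamma=\operatorname{Tr}P^\Gamma\phi$ in the same interval. Thus $\|2P^\Gamma-I\|_\infty\le\kappa$, and Proposition 2 applies.

For the lower bound put $k=\min\{d,\kappa\}$. Form $G$ from the complete graph on $k-1$ vertices by attaching one new vertex with a single edge. It has $\binom{k-1}2+1\le r$ edges, and $\lambda(G)>k-2$ by the Perron–Frobenius theorem. Let $P$ project onto the span of the vectors $|ij\rangle-|ji\rangle$ with $\{i,j\}\in E(G)$. Take $\rho_1\propto P$ and $\rho_0\propto I-P$.

The only optimal observable is $X=2P-I$. Let $x$ be the unit Perron vector of $G$ and $|\phi\rangle=\sum_ix_i|ii\rangle$. Then

$$\langle\phi|X^\Gamma|\phi\rangle=-\lambda(G)-1<-(k-1).$$

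By Proposition 2, Schmidt rank $k-1$ is not enough. ∎

The values $\kappa(r)=2,3,3,4,4,4,5,\dots$ improve on the bound of [1] for every $r\ge3$. In particular, Schmidt rank three always suffices for rank-three states, as it did in the numerical samples of [1]. Graph spectra are also used in [14], to bound partial transposes at fixed purity.

**Theorem 5.** Every ensemble of rank at most $r$, with any number of states, satisfies

$$E_C^{\rm PPT}(\Omega)\le\log\lceil4\sqrt r+2\rceil.$$

*Proof.* Apply Proposition 3 to the POVM of Lemma 1. ∎

By Theorem 4, this is optimal up to an additive constant.

## 5 Entanglement cost of SEP and LOCC discrimination

For separable measurements the exact cost is unbounded already at $r=1$ [3]. We therefore ask how closely the optimum can be approached.

**Definition 3.** The *worst-case loss* $\varepsilon^{\mathsf C}(r,k)$ is the supremum of $P_{\rm suc}(\Omega)-P^{\mathsf C}_{\rm suc,e}(\Omega;k)$ over two-state ensembles of rank at most $r$, with any priors and local dimensions.

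**Theorem 6.** For all positive integers $r$ and $k$,

$$2^{-11}\min\Big\{1,\frac r{k^2}\Big\}\le\varepsilon^{\rm SEP}(r,k)\le\frac{216\,r}{k^2},$$

$$2^{-14}\min\Big\{1,\frac{r^2}{k^2}\Big\}\le\varepsilon^{\text{1-LOCC}}(r,k)\le\frac{24\,r^2}{k^2}.$$

The last upper bound holds for ensembles with any number of states.

The upper bounds are proved in Appendix A, and the lower bounds in Section 6. At $r=1$ the two rates agree. This gives the LOCC counterpart of the one-ebit results of [1, 3].

**Corollary 7.** We have $\varepsilon^{\rm LOCC}(1,k)=\Theta(k^{-2})$. Discriminating a pure state from an arbitrary state by LOCC, within $\epsilon$ of the optimum, costs $\frac12\log(1/\epsilon)\pm O(1)$ ebits in the worst case.

A data hiding scheme already fails when an appreciable part of the bias can be recovered. For this task, LOCC itself obeys a square-root law. Write $b(\Omega)=2P_{\rm suc}(\Omega)-1$ and $b^{\mathsf C}(\Omega;k)=2P^{\mathsf C}_{\rm suc,e}(\Omega;k)-1$.

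**Theorem 8.** Let $\Omega$ be a two-state ensemble of rank at most $r$.

1. If $n\ge1$ is an integer and $k\ge8\,r^{1/2+2^{-n-1}}$, then $b^{\rm LOCC}(\Omega;k)\ge b(\Omega)/(12n+13)$.
2. For every $k\ge1$, with $n=\lceil\log\log(4r)\rceil$,
$$b^{\rm LOCC}(\Omega;k)\ge\frac{b(\Omega)}{(12n+13)(1+24\sqrt r/k)}.$$

The proof is in Appendix B. By part 1, for every $\delta>0$, $(\frac12+\delta)\log r+O(1)$ ebits recover a fraction of the bias that depends only on $\delta$.

**Remark 1.** For $k=1$, the known inequality $b^{\rm LOCC}(\Omega;1)\ge\|Z\|_2$ gives a fraction of order $1/\sqrt r$. It is due to [7], and up to a constant to [5]. Applying it to $Z\otimes\Phi_k$ yields no gain from entanglement, because $\|\Phi_k\|_2=1$.

## 6 Examples

The first example turns the Schmidt number obstruction of [3] into a quantitative bound.

**Proposition 9.** For all $r$ and $k$ there are two equiprobable orthogonal states, one of rank at most $r$, on which every $(\mathrm{SEP},k)$-implementable POVM errs with probability at least $2^{-11}\min\{1,r/k^2\}$.

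*Proof.* Replacing $r$ by $\min\{r,k^2\}$, we may assume $r\le k^2$. Put $D=32k$. Let $G$ be a real standard Gaussian $r\times D^2$ matrix, with least singular value $s$, and let $P$ project onto its row space. Let $\mathcal T$ be the set of unit vectors in $\mathbb R^D\otimes\mathbb R^D$ of Schmidt rank at most $2k$.

If $g$ is a real standard Gaussian $D\times D$ matrix, the Chevet–Gordon inequalities [15] state that

$$\mathbb E\max_{v\in\mathcal T}\|Gv\|\le\sqrt r+\mathbb E\max_{v\in\mathcal T}\langle g,v\rangle,\qquad\mathbb E\|g\|_\infty\le2\sqrt D,\qquad\mathbb Es\ge D-\sqrt r.$$

On $\mathcal T$ we have $\langle g,v\rangle\le\sqrt{2k}\|g\|_\infty$, so $\mathbb E\max_{\mathcal T}\|Gv\|\le17k$. Also $\|Gv\|\ge s\|Pv\|$, and $s$ is independent of $P$ by rotational invariance. Hence

$$\mathbb E\max_{v\in\mathcal T}\|Pv\|\le17/31<2^{-1/2}.$$

Fix a $P$ for which this maximum is below $2^{-1/2}$. A complex vector $v$ of Schmidt rank at most $k$ has real and imaginary parts of Schmidt rank at most $2k$. It therefore satisfies $\|Pv\|^2\le\frac12\|v\|^2$.

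Every $(\mathrm{SEP},k)$-implementable effect $W$ is a sum of operators $|v\rangle\langle v|$ with such $v$. Thus $\operatorname{Tr}WP\le\operatorname{Tr}W(I-P)$. Take $\rho_1=P/r$ and $\rho_0=(I-P)/(D^2-r)$, and put $w=\operatorname{Tr}W_1\rho_1\in[0,1]$. The error probability is at least

$$\frac{1-w}2+\frac{wr}{2D^2}\ge\frac r{2D^2}=2^{-11}\frac r{k^2}.\qquad∎$$

The second example attaches a maximally entangled factor to the single-photon states of long-baseline interferometry [16]. Let $A=B=\mathbb C^{r+1}\otimes\mathbb C^m$. Define isometries $J_1,J_2:\mathbb C^r\to AB$ by

$$J_1|i\rangle=|i0\rangle|\Phi_m\rangle,\qquad J_2|i\rangle=|0i\rangle|\Phi_m\rangle\qquad(1\le i\le r).$$

Set

$$\tau_\pm=\frac{(J_1\pm J_2)(J_1\pm J_2)^\dagger}{2r},\qquad K=\sum_{i=1}^r\big(|i0\rangle\langle i0|+|0i\rangle\langle0i|\big)\otimes\Phi_m^\perp.$$

**Proposition 10.** Every $(\text{1-LOCC},k)$-implementable effect $W$ satisfies

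$$\operatorname{Tr}W(\tau_+-\tau_-)\le2\sqrt{\frac k{mr}}+\sqrt{\frac{\operatorname{Tr}WK}r}.\tag{3}$$

Take $m=\lfloor16k/r\rfloor+2$ and the equiprobable orthogonal states $\rho_1=\tau_+$ and $\rho_0=\frac12(\tau_-+K/\operatorname{Tr}K)$. Then every such POVM errs with probability at least $2^{-14}\min\{1,r^2/k^2\}$.

*Proof.* By symmetry, let Alice measure first, and refine her effects to rank one. Then $W=\sum_xW_x$ with $0\le W_x\le H_x\otimes I$, where $\sum_xH_x=I$ and $\operatorname{rank}H_x\le k$. Also $J_2^\dagger(H_x\otimes I)J_2=h_xI$ for numbers $h_x\ge0$ with sum $1$.

Let $\Lambda=\sum_{i\ge1}|i0\rangle\langle i0|\otimes I$. This is a product projector $\Lambda_A\otimes\Lambda_B$. Let $\Pi_x$ be the support projector of $\Lambda_AH_x\Lambda_A\otimes\Lambda_B$, so that $\Lambda W_x\Lambda=\Pi_xW_x\Pi_x$. Put $Y_x=\Pi_xJ_1$ and $\theta_x=Y_x^\dagger Y_x\le I$. Since $\operatorname{Tr}_BJ_1J_1^\dagger=\Lambda_A/m$, we have $\operatorname{Tr}\theta_x\le k/m$. Hence

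$$\|W_x^{1/2}J_2\theta_x\|_2^2\le h_xk/m.$$

The inequality $t(1-t)^2\le(1-t)/4$ on $[0,1]$ gives

$$Y_x(I-\theta_x)^2Y_x^\dagger\le\tfrac14(\Pi_x-Y_xY_x^\dagger)=\tfrac14\Pi_x(\Lambda-J_1J_1^\dagger)\Pi_x.$$

Taking the trace against $W_x$, and using $\Lambda-J_1J_1^\dagger\le K$, we get

$$\|W_x^{1/2}J_1(I-\theta_x)\|_2^2\le\tfrac14\operatorname{Tr}W_xK.$$

Now split

$$\operatorname{Tr}J_1^\dagger W_xJ_2=\operatorname{Tr}J_1^\dagger W_xJ_2\theta_x+\operatorname{Tr}(I-\theta_x)J_1^\dagger W_xJ_2.$$

Sum over $x$ and apply Cauchy–Schwarz, noting that $\sum_x\|W_x^{1/2}J_i\|_2^2\le r$. This gives

$$|\operatorname{Tr}J_1^\dagger WJ_2|\le\sqrt{rk/m}+\tfrac12\sqrt{r\operatorname{Tr}WK}.$$

The left side of (3) equals $\frac2r\operatorname{Re}\operatorname{Tr}J_1^\dagger WJ_2$, so (3) follows.

If the error probability is $e$, then $\operatorname{Tr}W_1(\tau_+-\tau_-)\ge1-4e$ and $\operatorname{Tr}W_1K\le8rm^2e$. Since $m\ge16k/r$, (3) gives $\frac12\le4e+m\sqrt{8e}$. This forces $e\ge1/(50m^2)$. The claim follows from $m\le18\max\{1,k/r\}$. ∎

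**Remark 2.** Take $m=1$, and let $\Omega$ consist of $\tau_\pm$ with equal priors, so that $b(\Omega)=1$. Here $Z^\Gamma=\frac1{2r}\sum_i(|ii\rangle\langle00|+|00\rangle\langle ii|)$ has trace norm $1/\sqrt r$. Proposition 2 and (3) give

$$b^{\rm PPT}(\Omega;k)\le k/\sqrt r,\qquad b^{\text{1-LOCC}}(\Omega;k)\le2\sqrt{k/r}.$$

So Theorem 8(2) is optimal up to a factor $O(\log\log r)$, even among PPT measurements. No one-way protocol can achieve it.

## 7 Concluding Remarks

Rank controls the entanglement cost of discrimination in all four classes of measurements. We found the worst case exactly for PPT measurements, and up to an additive constant for separable and one-way LOCC measurements. The constants in Theorems 5, 6 and 8 are not optimized.

Two questions about two-way LOCC remain open. The first is whether the $\log\log r$ factor in Theorem 8 is necessary. The second is the cost of coming within a small constant of the Helstrom bound, which Theorem 6 places between $\frac12\log r-O(1)$ and $\log r+O(1)$.

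## Appendix A. Proof of the upper bounds in Theorem 6

A *compression* is a random operator $G$ that takes finitely many values and satisfies $\mathbb EG^\dagger G=I$. It defines an instrument with Kraus operators $\sqrt{\Pr(G)}\,G$. The idea of compressing at random before teleporting comes from state merging [17].

**Lemma S1.** Let $P$ be a projector of rank at most $r$, and let $\{M_j\}$ be a POVM with $M_j=PM_jP$ for $j\ge1$. Let $G$ be a compression, and put $H=G^\dagger G$ and $\eta=\|\mathbb E(H-I)P(H-I)\|_\infty$. Then there is a POVM $\{N_j\}$, depending on $G$, with $\operatorname{rank}\sum_{j\ge1}N_j\le r$ and

$$\|\mathbb E\,G^\dagger N_jG-M_j\|_\infty\le6\eta\qquad\text{for all }j.$$

*Proof.* Write $P=VV^\dagger$ with $V$ an isometry. Put $R=V^\dagger HV$ and $D=2(I+R)^{-1}V^\dagger G^\dagger$. Then $DD^\dagger=4R(I+R)^{-2}\le I$. So the operators $N_j=D^\dagger V^\dagger M_jVD$ for $j\ge1$, together with $N_0=I-\sum_{j\ge1}N_j$, form a POVM with the stated rank.

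Let $F=V^\dagger(H-I)$. Then $\mathbb EF=0$, $\|\mathbb EF^\dagger F\|_\infty=\eta$ and $R-I=FV$. It follows that

$$\Delta:=DG-V^\dagger=2(I+R)^{-1}F(I-P/2),$$

and hence $\|\mathbb E\Delta^\dagger\Delta\|_\infty\le4\eta$.

The operator $L=2(I+R)^{-1}-I$ satisfies $L^2\le(R-I)^2=V^\dagger F^\dagger FV$. Since $\mathbb E\Delta=\mathbb E[LF](I-P/2)$, Cauchy–Schwarz gives $\|\mathbb E\Delta\|_\infty\le\eta$. Therefore, for $0\le T\le I$,

$$\|\mathbb E(V^\dagger+\Delta)^\dagger T(V^\dagger+\Delta)-VTV^\dagger\|_\infty\le2\eta+4\eta.$$

Take $T=V^\dagger M_jV$ for outcomes $j\ge1$, and $T=V^\dagger(I-M_0)V$ for outcome $0$. ∎

We use a complex version of the sparse embedding of [18]. Let $G_m=\sum_a\omega_a|h(a)\rangle\langle a|$, where the $h(a)\in\{1,\dots,m\}$ and $\omega_a\in\{\pm1,\pm i\}$ are independent and uniform.

**Lemma S2.** The operator $G_m$ is a compression. For $H=G_m^\dagger G_m\otimes I_B$ and $T\ge0$ on $AB$,

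$$\mathbb E(H-I)T(H-I)\le\tfrac1m\,I\otimes\operatorname{Tr}_AT.$$

*Proof.* The diagonal entries of $G_m^\dagger G_m$ equal $1$. The off-diagonal entries $u_{ab}=\bar\omega_a\omega_b\mathbf 1[h(a)=h(b)]$ have mean zero and satisfy $\mathbb Eu_{ab}\bar u_{a'b'}=\delta_{aa'}\delta_{bb'}/m$. So the left side equals $\frac1m\sum_{a\ne b}|a\rangle\langle a|\otimes T_{bb}$. ∎

The next lemma treats a superposition of two sectors. Alice's space is small in one, and Bob's is small in the other.

**Lemma S3.** Let Alice hold $A_1\oplus A_2$ and Bob hold $B_1\oplus B_2$, with $\dim A_1=\dim B_2=m$. Let $\Pi$ project onto $\mathcal K=(A_1\otimes B_1)\oplus(A_2\otimes B_2)$. Suppose that $0\le N\le\Pi$ and $\|N\|_2\le m$. Then some $(\mathrm{SEP},2m+1)$-implementable POVM agrees with $\{N,\Pi-N\}$ on $\mathcal K$.

*Proof.* Put $k=2m+1$. Write $\psi\in\mathcal K$ as

$$\psi=\sum_e|e\rangle|u_e\rangle+\sum_c|v_c\rangle|c\rangle,$$

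where $e$ and $c$ run over orthonormal bases of $A_1$ and $B_2$. Then $\psi=\sum_{i=1}^{2m}\alpha_i\otimes\beta_i$, where the pairs $(\alpha_i,\beta_i)$ are $(e,u_e)$ and $(v_c/\sqrt m,\sqrt m\,c)$.

Consider the product vector $\chi=(\sum_i\alpha_i\otimes|i\rangle_{A'})\otimes(\sum_i\beta_i\otimes|i\rangle_{B'})$. It satisfies $\langle\Phi_k|\chi\rangle=\psi/\sqrt k$. Its marginal on Alice's and Bob's input spaces is

$$S_\psi=(I_{A_1}\oplus\sigma_A/m)\otimes(\sigma_B\oplus mI_{B_2}),\qquad\sigma_A=\sum_c|v_c\rangle\langle v_c|,\quad\sigma_B=\sum_e|u_e\rangle\langle u_e|.$$

Twirling $k|\chi\rangle\langle\chi|$ by $U\otimes\bar U$ on $A'B'$ gives the separable operator

$$E_\psi=|\psi\rangle\langle\psi|\otimes\Phi_k+\frac{kS_\psi-|\psi\rangle\langle\psi|}{k^2-1}\otimes\Phi_k^\perp.$$

Let $\mathbb E_1$ and $\mathbb E_0$ average over circular complex Gaussian vectors $\psi$ with covariances $N$ and $\Pi-N$. Put $E_j=\mathbb E_jE_\psi$ and $S=(\mathbb E_0+\mathbb E_1)S_\psi$. The operators $E_1$ and $E_0$ are separable, and they induce the effects $N$ and $\Pi-N$. It remains to complete them to a separable POVM.

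We first show that $2mI-S$ is separable. The operator $S$ is block diagonal over the four spaces $A_i\otimes B_j$. Both $(\mathbb E_0+\mathbb E_1)\sigma_A$ and $(\mathbb E_0+\mathbb E_1)\sigma_B$ equal $mI$. Hence $S=mI$ on $A_1B_1$ and on $A_2B_2$, while $S=2mI$ on $A_1B_2$.

On $A_2B_1$ we use Wick's formula, which for covariance $M$ reads

$$\mathbb E\,\psi_{ac}\bar\psi_{a'c}\psi_{eb}\bar\psi_{eb'}=M_{ac,a'c}M_{eb,eb'}+M_{ac,eb'}M_{eb,a'c}.$$

Let $s_A=\mathbb E_1\sigma_A$ and $s_B=\mathbb E_1\sigma_B$, which lie between $0$ and $mI$. Define the matrix $Y$ by $Y_{ab,ce}=N_{ac,eb}$. The off-diagonal blocks of $N$ and $\Pi-N$ differ only in sign, so the second Wick term contributes $(YY^\dagger)^\Gamma$ for each covariance. On $A_2B_1$ we obtain

$$m(2mI-S)=s_A\otimes(mI-s_B)+(mI-s_A)\otimes s_B+\big[m^2I-2(YY^\dagger)^\Gamma\big].$$

The bracket is separable by [11], because $\|2YY^\dagger\|_2\le2\|Y\|_2^2\le\|N\|_2^2\le m^2$. Thus $2mI-S$ is separable.

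Finally, using $k-1=2m$,

$$I-E_0-E_1=(I-\Pi)\otimes\Big(\Phi_k+\frac{\Phi_k^\perp}{k+1}\Big)+\frac{k(2mI-S+\Pi)}{k^2-1}\otimes\Phi_k^\perp.$$

This operator is separable and vanishes on $\mathcal K\otimes|\Phi_k\rangle$. Adding it to $E_0$ completes the POVM. ∎

**Proof of the one-way bound.** Take the POVM of Lemma 1. Let $P$ project onto the support of $\sum_{j\ge1}M_j$, and let $\{\psi_i\}$ be an orthonormal basis of this support. Put $s=\lfloor k/(2r)\rfloor$. Let $A_1$ be spanned by Alice's $s$ leading Schmidt vectors of each $\psi_i$, or all of them if there are fewer. Then $\dim A_1\le k/2$.

Let $\Pi_2$ project onto $A_2=A_1^\perp$. The squared Schmidt coefficients of each $\Pi_2\psi_i$ are at most $1/(s+1)\le2r/k$. Hence $\|\operatorname{Tr}_A\Pi_2P\Pi_2\|_\infty\le2r^2/k$.

Alice applies the compression $I_{A_1}\oplus G_m$ with $m=k-\dim A_1\ge k/2$. She announces the outcome and teleports the $k$-dimensional output. Lemma S2 gives $\eta\le4r^2/k^2$. Bob then performs the POVM of Lemma S1, and the loss is at most $6\eta\le24r^2/k^2$. ∎

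**Proof of the separable bound.** The bound is trivial for $k\le14$. Otherwise $m=\lfloor(k-2)/4\rfloor\ge k/6$, so it suffices to achieve loss $6r/m^2$. We may assume $r\le m^2$, since the claim is otherwise trivial. We may also assume $\dim A>m$, since teleportation otherwise suffices.

Let $P$ be the Helstrom projector. Let $A_1$ be spanned by the $m$ leading eigenvectors of $\operatorname{Tr}_BP$. On $A_2=A_1^\perp$, this marginal is at most $r/m$.

With one Bell pair, Alice coherently copies the sector label into a qubit held by Bob [19]. She applies a CNOT from the label to her half of the pair and measures that half, and Bob flips his half accordingly. Controlled on this qubit, Bob applies $G_m$ in sector $2$ and the identity in sector $1$. This realizes the compression

$$G=I_{A_1B}\oplus(I_{A_2}\otimes G_m)$$

into the space $\mathcal K$ of Lemma S3, with $B_1=B$ and $B_2=\mathbb C^m$.

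Lemma S2, with the parties exchanged, gives $\eta\le r/m^2$. The effect $N_1$ of Lemma S1 satisfies $\|N_1\|_2\le\sqrt r\le m$, so Lemma S3 implements it. The total Schmidt rank is $2(2m+1)\le k$, and the loss is at most $6r/m^2$. ∎

## Appendix B. Proof of Theorem 8

Let $\mathcal X_k$ be the set of observables of $(\mathrm{LOCC},k)$-implementable binary POVMs. It is convex, closed under $X\mapsto-X$, and contains $I$.

We use the noncommutative Khintchine inequality of Lust-Piquard and Pisier, in the dual form proved by Haagerup and Musat [20]:

> If finitely many matrices $x_i$ satisfy $\sum x_i^\dagger x_i\le I$ and $\sum x_ix_i^\dagger\le I$, then there is a matrix-valued function $f$ of independent uniform signs $\epsilon_i$ with $\|f\|_\infty\le\sqrt3$ everywhere and $\mathbb E\epsilon_if=x_i$.

Rectangular matrices are covered by padding with zeros. Inequalities of this type were applied to unassisted data hiding in [7, 21].

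**Lemma S4.** Let $T$ be a contraction on $AB$ with $\|\operatorname{Tr}_BT^\dagger T\|_\infty\le m$, where $m$ is an integer. Then there are a compression $G:B\to\mathbb C^m$ and a contraction $D$, depending on $G$, with $\mathbb E\,D(I\otimes G)=T/\sqrt3$.

*Proof.* Write $T=\sum_bT_b\otimes\langle b|$. Set

$$G=m^{-1/2}\sum_{c,b}\epsilon_{cb}|c\rangle\langle b|,\qquad x_{cb}=m^{-1/2}T_b\otimes\langle c|.$$

Then $\mathbb EG^\dagger G=I$. Moreover $\sum x_{cb}x_{cb}^\dagger=TT^\dagger\le I$ and $\sum x_{cb}^\dagger x_{cb}=\frac1m\operatorname{Tr}_B(T^\dagger T)\otimes I\le I$. With $f$ as above,

$$\mathbb Ef(I\otimes G)=m^{-1/2}\sum_{c,b}x_{cb}(I\otimes|c\rangle\langle b|)=T.$$

Take $D=f/\sqrt3$. ∎

The next lemma runs two protocols in superposition, in the spirit of [22]. Its cost is the geometric mean of their individual costs.

**Lemma S5.** Let $T_1,T_2$ be contractions on $AB$ with $\|\operatorname{Tr}_BT_i^\dagger T_i\|_\infty\le m_i$, where $m_i\ge1$. If $k\ge8\sqrt{m_1m_2}$, then

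$$\tfrac16(T_1^\dagger T_2+T_2^\dagger T_1)\in\mathcal X_k.$$

The same holds with $\operatorname{Tr}_A$ in place of $\operatorname{Tr}_B$.

*Proof.* Round the $m_i$ up to powers of four, and order them so that $m_2=m_1q^2$ with $q$ an integer. After rounding, $2m_1q\le k$. Take independent pairs $(G_i,D_i)$ from Lemma S4. Identify $\mathbb C^{m_1}$ with a register $R$, and $\mathbb C^{m_2}$ with $RFF'$, where $\dim F=\dim F'=q$.

One Bell pair $(|11\rangle+|22\rangle)/\sqrt2$ selects a branch. Each party controls its operations on its own half of this pair.

1. Bob applies the instrument whose outcome $(G_1,G_2)$ has Kraus operator $\sqrt{\Pr(G_1)\Pr(G_2)}\,G_i$ in branch $i$. He announces the outcome and teleports $R$ to Alice using $\Phi_{m_1}$.
2. Alice applies a two-outcome instrument. Its success operator is the contraction $D_2^\dagger D_1:AR\to ARFF'$ in branch 1, and the identity in branch 2. On failure, the output is a uniformly random sign.
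3. Using a single copy of $\Phi_q$, Alice teleports $F'$ to Bob in branch 1, and Bob teleports $F$ to Alice in branch 2.
4. Both measure the Pauli observable $\sigma_x$ on their control qubits. The output is the product of the results.

Step 3 is done coherently as follows. Each party applies an instrument with $q^2$ outcomes. In the branch where that party sends, it is the generalized Bell measurement. In the branch where that party receives, every Kraus operator is $I/q$. They exchange outcomes, and the receiver applies the usual correction. Every pair of outcomes then performs the transfer with amplitude $q^{-2}$ in both branches.

After step 3, Alice holds $ARF$ and Bob holds $F'$ in both branches. On input $\phi$, given $(G_1,G_2)$, the subnormalized state on success is

$$2^{-1/2}\big(|11\rangle\otimes D_2^\dagger D_1G_1\phi+|22\rangle\otimes G_2\phi\big).$$

By independence, the expected output is

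$$\mathbb E\operatorname{Re}\langle D_1G_1\phi,D_2G_2\phi\rangle=\tfrac13\operatorname{Re}\langle T_1\phi,T_2\phi\rangle.$$

The protocol uses Schmidt rank $2m_1q\le k$. Exchanging the parties gives the last claim. ∎

**Proof of Theorem 8.** Put $L=2^n$ and $\gamma=r^{1/L}$. The hypothesis of part 1 says that $k\ge8\sqrt{r\gamma}$. Let $P$ be the Helstrom projector. Order the eigenvectors $|1\rangle,|2\rangle,\dots$ of $\operatorname{Tr}_BP$ so that the $a$th eigenvalue is at most $r/a$.

For $0\le t<L$, assign $|a\rangle$ to level $t$ if $\gamma^t\le a<\gamma^{t+1}$, with no upper limit when $t=L-1$. For a set $S$ of levels, let $\Pi_S$ be Alice's projector onto those levels, and put $T_S=P\Pi_S$. Then

$$\|\operatorname{Tr}_BT_S^\dagger T_S\|_\infty\le\gamma^{L-\min S},\qquad\|\operatorname{Tr}_AT_S^\dagger T_S\|_\infty\le\min\{r,\operatorname{rank}\Pi_S\}\le\gamma^{\max S+1}.$$

Call $S\times S'$ *good* if $t+u\ge L-1$ throughout it, or if $t+u\le L-1$ throughout it. In the first case, the two $\operatorname{Tr}_B$ bounds have product at most $\gamma^{L+1}=r\gamma$. In the second case, the two $\operatorname{Tr}_A$ bounds do. For a good rectangle, Lemma S5 therefore gives

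$$\tfrac16(\Pi_SP\Pi_{S'}+\Pi_{S'}P\Pi_S)\in\mathcal X_k.\tag{4}$$

Write levels as $n$-bit strings, with a bar for bitwise complement, so that $\bar u=L-1-u$. Let $[w]$ be the set of levels with prefix $w$. Each pair $(t,u)$ falls into exactly one of two cases.

- If $t=\bar u$, then $\{t\}\times\{u\}$ is good.
- Otherwise $t$ and $\bar u$ have a longest common prefix $w$ of length $j<n$. Then $(t,u)\in[wc]\times[\bar wc]$ for a unique bit $c$. This rectangle is good, because $t-\bar u$ has constant sign on it.

Hence $P=\sum_{j=0}^nP_j$, where

$$P_j=\sum_{|w|=j}\sum_{c\in\{0,1\}}\Pi_{[wc]}P\,\Pi_{[\bar wc]}\quad(j<n),\qquad P_n=\sum_{|w|=n}\Pi_{[w]}P\,\Pi_{[\bar w]}.$$

For $j\ge1$, the sets appearing in $P_j$ partition the levels and are matched in pairs $\{S,S'\}$. Alice performs the projective measurement $\{\Pi_S+\Pi_{S'}\}$ and announces the pair. The parties then run (4) for that pair, which implements $P_j/6$. For $j=0$, Alice measures the first bit of the level and they run (4) with $S=S'$. This implements $P_0/3$, and hence also $P_0/6$.

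Convexity now gives $(2P-I)/(12n+13)\in\mathcal X_k$. This observable has bias $b(\Omega)/(12n+13)$, which proves part 1.

For part 2, the choice of $n$ makes $\gamma\le2$, so part 1 applies at every Schmidt rank of at least $12\sqrt r$. Let $m=\lceil12\sqrt r/k\rceil$. If $m=1$ we are done. Otherwise we use a robustness argument, as in [6].

By [10], $\Phi_m=m\sigma-(m-1)\sigma'$ for the separable states

$$\sigma=\frac1m\Big(\Phi_m+\frac{\Phi_m^\perp}{m+1}\Big),\qquad\sigma'=\frac{\Phi_m^\perp}{m^2-1}.$$

Both can be prepared by LOCC. Since $\Phi_{km}=\Phi_k\otimes\Phi_m$, it follows that $\mathcal X_{km}\subseteq(2m-1)\mathcal X_k$. Part 2 follows from $2m-1\le1+24\sqrt r/k$. ∎
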